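\documentclass{scrartcl}
\usepackage[left=2.3cm,right=2.3cm,top=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbf A}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{Folding Oriented Trees: Easy Trees Cannot Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Datalog solves the constraint satisfaction problem of an oriented tree unless the tree primitively positively constructs the triangle, in which case the problem is NP-complete. This confirms a conjecture of Bul\'in and, assuming $\mathrm P\neq\mathrm{NP}$, answers a question of Hell, Ne\v{s}et\v{r}il, and Zhu from 1996. We also prove that an oriented tree has tree duality if and only if it has a commutative binary polymorphism. Both theorems hold for oriented forests with arbitrary additional unary relations, and both properties can be tested in polynomial time. The proofs take the common unfoldings that Meyer and Starke use for obstructions and apply them to the template.
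\end{abstract}

\section{Introduction}

Oriented trees are among the simplest templates whose constraint satisfaction problems (CSPs) can be hard. Gutjahr, Welzl, and Woeginger showed that oriented paths have tractable CSPs, and found a tree whose CSP is NP-complete~\cite{GWW}. In 1996 Hell, Ne\v{s}et\v{r}il, and Zhu asked whether every tractable oriented tree has \emph{bounded treewidth duality}, which is the same as being solved by Datalog (see~\cite{HNZa,HNZb,BBSW}). For digraphs in general this is false~\cite{Atserias}, because a tractable digraph can encode linear equations over a finite field. Bul\'in conjectured that trees cannot do so: a core oriented tree with a Taylor polymorphism is solved by Datalog~\cite{Bulin}. The dichotomy theorem of Bulatov and Zhuk~\cite{Bulatov,Zhuk} leaves this open.

The statement was proved for \emph{special triads} by Barto, Kozik, Mar\'oti, and Niven~\cite{BKMN}, for \emph{special polyads} by Barto and Bul\'in~\cite{BB}, and for \emph{special trees} by Bul\'in~\cite{Bulin}. A special tree arises from a tree of height one by replacing all edges with minimal paths of one common height. Bodirsky, Bul\'in, Starke, and Wernthaler supported the conjecture by a computer search through small trees~\cite{BBSW}. To our knowledge these are the strongest earlier results. Barto and Bul\'in also showed that arc consistency solves a core special polyad exactly if it has a commutative binary polymorphism.

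We prove the conjecture, and we extend the criterion for arc consistency to all oriented trees. Our starting point is the work of Meyer and Starke on almost symmetric Datalog~\cite{MS}, which builds on~\cite{BS}. They \emph{unfold} a caterpillar by running through a part of it forwards, backwards, and forwards again. They use that any two unfoldings have a common unfolding, and they obtain information about polymorphisms by following caterpillars in indicator structures. Here we use common unfoldings to show that the polymorphisms of a tree survive when every unfolded edge is folded into a point. The result is a smaller tree, so we can argue by induction. The induction shows that a part of an indicator structure which carries a linear equation falls into independent pieces. Recombining the pieces gives a polymorphism that violates the equation.

\section{Preliminaries}

All structures, digraphs, and algebras in this article have finite nonempty domains. Relational signatures are finite.

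\subsection{Digraphs and Forests}

Digraphs may have loops and parallel edges. An edge $e$ has a \emph{tail} $e^-$ and a \emph{head} $e^+$. For a set $U$ of edges, $U^-$ is the set of its tails and $U^+$ the set of its heads. Walks may traverse edges in either direction, and connectivity and distance refer to such walks. A vertex is \emph{passing} if it is both the head of an edge and the tail of an edge. An \emph{oriented forest} is an orientation of a simple graph without cycles, and an \emph{oriented tree} is a connected oriented forest.

A \emph{decorated forest} is a relational structure $(B;E,R_1,\dots,R_k)$ such that $(B;E)$ is an oriented forest and each $R_i$ is a subset of $B$ or a subset of $E$.

\subsection{Structures and Polymorphisms}

For a structure $\B$, the problem $\Csp(\B)$ asks whether a given structure has a homomorphism to $\B$. A \emph{polymorphism} of $\B$ is a homomorphism $\B^n\to\B$. An operation $w$ is \emph{idempotent} if $w(x,\dots,x)=x$ for all $x$. An operation $w$ of arity at least two is a \emph{quasi weak near-unanimity (quasi WNU) operation} if it satisfies
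\[w(y,x,\dots,x)\approx w(x,y,x,\dots,x)\approx\dots\approx w(x,\dots,x,y).\]
In arity two this means that $w$ is commutative.

A structure is a \emph{core} if all its endomorphisms are automorphisms. Each structure retracts onto a core, which is unique up to isomorphism. The core of a decorated forest is a decorated forest. A structure has a quasi WNU polymorphism of arity $n$ if and only if its core has an idempotent one: on a core, compose $w$ with the inverse of $x\mapsto w(x,\dots,x)$. For \emph{primitive positive (pp-)constructions} we refer to~\cite{BOP}. They occur only in statements. The triangle is denoted by $\K_3$.

\subsection{Algebras and Absorption}

All our algebras are idempotent. Hence singletons and congruence classes are subuniverses. We identify a nonempty subuniverse with the subalgebra that it carries. An algebra is \emph{Taylor} if the variety it generates contains no two-element algebra all of whose operations are projections. A relation $R\subseteq D\times D'$ is \emph{subdirect} if it projects onto both factors. It is \emph{linked} if, in addition, it is connected as a bipartite graph between $D$ and $D'$.

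A nonempty subuniverse $J$ of an algebra $D$ is \emph{absorbing}, with respect to a term $t$ of arity $n\geq2$, if $t(a_1,\dots,a_n)\in J$ whenever all $a_i$ are in $D$ and at most one is outside $J$. Absorption is transitive~\cite{BK12}. It is clearly preserved, with the same term, by images and preimages under surjective homomorphisms.

\begin{theorem}[Absorption Theorem, Barto and Kozik~\cite{BK12}]\label{thm:absorption}
Let $D,D'$ be finite algebras in the variety of a finite idempotent Taylor algebra, and suppose that neither has a proper absorbing subuniverse. Then $D\times D'$ is the only linked subuniverse of $D\times D'$.
\end{theorem}

An algebra $M$ is \emph{affine} if it carries an abelian group such that $x-y+z$ is a term operation, and every term operation has the form $\sum_i r_i(x_i)$ for group endomorphisms $r_i$ whose sum is the identity. Powers of affine algebras are affine. The next fact is standard.

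\begin{lemma}\label{lem:affine}
An affine algebra $M$ has no proper absorbing subuniverse.
\end{lemma}
\begin{proof}
Let $J$ be absorbing with respect to $\sum_i r_i(x_i)$, let $c\in J$, and let $a\in M$. The set $J-c$ is a subgroup, because $J$ is closed under $x-y+z$. By absorption it contains every $r_i(a-c)$, and hence their sum $a-c$.
\end{proof}

\subsection{Datalog and Dualities}

We use Datalog, bounded treewidth duality, and tree duality as in~\cite{FV}, and singleton arc consistency as in~\cite{Kozik}. What we need about them is contained in the two theorems below.

\begin{theorem}\label{thm:known}
Let $\B$ be a structure, and let $\A$ be the algebra of all idempotent polymorphisms of its core.
\begin{enumerate}
\item $\A$ is Taylor if and only if $\B$ does not pp-construct $\K_3$. This is the case if $\B$ has a quasi WNU polymorphism. If $\A$ is not Taylor, then $\Csp(\B)$ is NP-complete~\cite{BJK,BOP}.
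\item Datalog solves $\Csp(\B)$ if and only if $\B$ has bounded treewidth duality~\cite{FV}, and if and only if singleton arc consistency solves $\Csp(\B)$~\cite{Kozik}. In this case $\B$ has a ternary quasi WNU polymorphism~\cite{LZ,KKVW}.
\item If $\A$ is Taylor and Datalog does not solve $\Csp(\B)$, then some subalgebra of $\A$ has a homomorphism onto an affine algebra with at least two elements.
\end{enumerate}
\end{theorem}

Item (3) is the bounded width theorem of Barto and Kozik~\cite{BK14}, combined with two facts: it suffices to consider quotients of subalgebras~\cite{Valeriote}, and finite abelian Taylor algebras are affine~\cite{HM}.

Let $\B$ be a decorated forest and $\I$ an instance of $\Csp(\B)$. A family of nonempty sets $D_x\subseteq B$, one for each $x\in I$, is \emph{arc consistent} if
\begin{itemize}
\item $D_x\subseteq R^{\B}$ whenever $R$ is unary and $x\in R^{\I}$, and
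\item $R^{\B}\cap(D_x\times D_y)$ is subdirect in $D_x\times D_y$ whenever $R$ is binary and $(x,y)\in R^{\I}$.
\end{itemize}
\emph{Arc consistency solves} $\Csp(\B)$ if every instance with an arc consistent family has a homomorphism to $\B$. An operation is \emph{totally symmetric} if its value depends only on the set of its arguments.

\begin{theorem}[\cite{FV,DP}]\label{thm:knownAC}
For a structure $\B$ the following conditions are equivalent: arc consistency solves $\Csp(\B)$; an arc monadic Datalog program solves $\Csp(\B)$; $\B$ has tree duality; $\B$ has totally symmetric polymorphisms of all arities.
\end{theorem}

\section{Folds and Bundles}

Let $Z_k$ be the oriented path with $2k+1$ edges that point alternately forwards and backwards, starting forwards. These \emph{zigzags} are the paths obtained by repeatedly unfolding a single edge. For $\ell\geq k$ there is a homomorphism $Z_\ell\to Z_k$ that preserves the first and the last edge. So finitely many zigzags always have a common unfolding. This is the simplest case of~\cite[Lemma~5.5]{MS}; for minimal oriented paths such a statement goes back to~\cite{HHMN}. Since we iterate the following construction, this case is all that we need.

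\begin{definition}
For edges $e,e'$ of a digraph $\I$ write $e\sim e'$ if some homomorphism from a zigzag to $\I$ maps the first edge to $e$ and the last edge to $e'$. Thus $\sim$ is the equivalence relation generated by having the same tail and by having the same head. We call its classes the \emph{classes of $\I$}. If a vertex $v$ has incoming edges, they lie in one class $\inn(v)$. If it has outgoing edges, they lie in one class $\out(v)$.

If $\I$ has an edge, its \emph{fold} $\partial\I$ is the digraph whose vertices are the classes of $\I$, and which has one edge from $\inn(v)$ to $\out(v)$ for each passing vertex $v$.
\end{definition}

The relation $\sim$ is the reachability relation of Cameron, Praeger, and Wormald~\cite{CPW}. Kazda used an induction over closely related quotients for digraphs with a Maltsev polymorphism, where all classes are complete bipartite~\cite{Kazda}.

\begin{lemma}\label{lem:fold}
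Let $\I$ be a connected digraph and $\T$ an oriented forest, each with at least one edge.
\begin{enumerate}
\item $\partial\I$ is connected.
\item Every class $U$ of $\T$ is the edge set of a subtree, and its two \emph{sides} $U^-$ and $U^+$ are disjoint.
\item $\partial\T$ is an oriented forest with fewer vertices than $\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two edges with a common vertex lie in equal or adjacent classes. This gives (1).

A class is connected, so in $\T$ it forms a subtree. Assign integer levels to the vertices of $\T$ such that each edge goes up by one. All tails in a class have the same level, and all heads have the next level. This gives (2) and shows that $\partial\T$ has no loops.

Suppose that $\partial\T$ has a cycle, possibly of length two. Then there are $k\geq2$, distinct classes $U_1,\dots,U_k$, and distinct vertices $v_1,\dots,v_k$ such that $v_i$ and $v_{i+1}$ lie on $U_i$, with indices modulo $k$. Join $v_i$ to $v_{i+1}$ by a path in $U_i$. These paths form a nonempty closed walk without repeated edges, which a forest does not have. Finally, $\T$ has at most as many classes as edges, and fewer edges than vertices.
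\end{proof}

We prove our two theorems in parallel. The next definition covers both situations.

\begin{definition}
An \emph{algebraic forest} is a pair $(\T,\A)$, where $\T=(T;E)$ is an oriented forest and $\A$ is an idempotent algebra on $T$ whose operations preserve $E$. It is of one of two kinds, and the kind is part of the data.
\begin{itemize}
\item \emph{Taylor kind.} The algebra $\A$ is Taylor. An algebra in its variety is \emph{lean} if it has no proper absorbing subuniverse.
\item \emph{Commutative kind.} The only basic operation of $\A$ is a commutative binary operation, written as a product. An \emph{ideal} of an algebra $D$ in its variety is a nonempty $J\subseteq D$ with $JD\subseteq J$. The algebra $D$ is \emph{lean} if it has no proper ideal.
\end{itemize}
\end{definition}

For both kinds, taking preimages shows that homomorphic images of lean algebras are lean.

\begin{lemma}\label{lem:foldAlgebra}
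Let $(\T,\A)$ be an algebraic forest with at least one edge. Then $\sim$ is a congruence of the subalgebra $E$ of $\A^2$. With $\partial\A=E/{\sim}$, the maps $\inn\colon E^+\to\partial\A$ and $\out\colon E^-\to\partial\A$ are homomorphisms, and $(\partial\T,\partial\A)$ is an algebraic forest of the same kind.
\end{lemma}
\begin{proof}
Let $f$ be an $n$-ary operation of $\A$, and let $e_i\sim e_i'$ for $i=1,\dots,n$. By passing to a common unfolding we may assume that this is witnessed by homomorphisms $h_1,\dots,h_n$ from one zigzag. Then $f(h_1,\dots,h_n)$ witnesses $f(e_1,\dots,e_n)\sim f(e_1',\dots,e_n')$.

If $e_i$ has tail $a_i$, then $f(e_1,\dots,e_n)$ has tail $f(a_1,\dots,a_n)$. So $\out$ is a homomorphism, and likewise $\inn$. The edge relation of $\partial\T$ is the image of the subuniverse $E^+\cap E^-$ under $(\inn,\out)$. Hence $\partial\A$ preserves it. Since $\partial\A$ lies in the variety of $\A$, the kind is inherited.
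\end{proof}

\begin{definition}
Let $(\T,\A)$ be an algebraic forest and $\I$ a digraph. A \emph{bundle over $\I$} in $(\T,\A)$ consists of
\begin{itemize}
\item a lean subalgebra $D_x$ of $\A$ for each vertex $x$ of $\I$, and
\item a subalgebra $R_e$ of $E$ for each edge $e$ of $\I$, which is a subdirect subset of $D_{e^-}\times D_{e^+}$.
\end{itemize}
A vertex $x$ is \emph{pinned} if $|D_x|=1$, and \emph{loose} otherwise.
\end{definition}

Let $x_0,\dots,x_m$ be a walk in $\I$. By subdirectness, every $a_0\in D_{x_0}$ is the start of a \emph{lift} of this walk. By this we mean a walk $a_0,\dots,a_m$ in $\T$ with $a_i\in D_{x_i}$ whose edges belong to the corresponding relations $R_e$. The pairs $(a_0,a_m)$ of ends of lifts form a subdirect subuniverse of $D_{x_0}\times D_{x_m}$.

Bundles can be folded too. Suppose that $\I$ has an edge. For a class $C$ of $\I$ choose $e\in C$, and let $D_C$ be the set of classes of $\T$ that meet $R_e$. Then
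\[D_C=\out(D_{e^-})=\inn(D_{e^+}).\]
This shows that $D_C$ does not depend on the choice of $e$, and that it is a lean subalgebra of $\partial\A$. For a passing vertex $y$ of $\I$ put
\[R_y=\{(\inn(v),\out(v))\mid v\in D_y\}.\]
This is a subdirect subuniverse of $D_{\inn(y)}\times D_{\out(y)}$. So we obtain a bundle over $\partial\I$ in $(\partial\T,\partial\A)$, the \emph{folded bundle}. We call a class of $\I$ pinned or loose according to this bundle. As $\partial\T$ has no parallel edges, $|R_y|=|D_y|$. Therefore
\begin{equation}\label{eq:passing}
\text{if a passing vertex $y$ is loose, then $\inn(y)$ or $\out(y)$ is loose.}
\end{equation}

\section{Main Result}

Our first theorem contains Bul\'in's conjecture as the implication $(1)\Rightarrow(4)$ for oriented trees.

\begin{theorem}\label{thm:main}
For a decorated forest $\B$ the following conditions are equivalent.
\begin{enumerate}
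\item The idempotent polymorphisms of the core of $\B$ form a Taylor algebra.
\item $\B$ does not pp-construct $\K_3$.
\item $\B$ has a ternary quasi WNU polymorphism.
\item Datalog solves $\Csp(\B)$.
\item $\B$ has bounded treewidth duality.
\item Singleton arc consistency solves $\Csp(\B)$.
\end{enumerate}
If they fail, then $\Csp(\B)$ is NP-complete.
\end{theorem}

The second theorem describes what happens when the arity in (3) is lowered to two.

\begin{theorem}\label{thm:mainAC}
For a decorated forest $\B$ the following conditions are equivalent.
\begin{enumerate}
\item $\B$ has a commutative binary polymorphism.
\item Arc consistency solves $\Csp(\B)$.
\item An arc monadic Datalog program solves $\Csp(\B)$.
\item $\B$ has tree duality.
\item $\B$ has totally symmetric polymorphisms of all arities.
\end{enumerate}
\end{theorem}

Section~\ref{sec:centres} treats a single class. Section~\ref{sec:split} uses folds to pass from single classes to forests. We then derive $(1)\Rightarrow(4)$ of Theorem~\ref{thm:main} in Section~\ref{sec:datalog}, and $(1)\Rightarrow(2)$ of Theorem~\ref{thm:mainAC} in Section~\ref{sec:ac}. The other implications hold for all structures.

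\section{Centres of Classes}\label{sec:centres}

We show that the lean subalgebras in a class lie on spheres around one vertex. Absorbing singletons of the sort used here are also the starting point of Bul\'in's proof for special trees~\cite{Bulin}.

\begin{lemma}\label{lem:centre}
Let $(\T,\A)$ be an algebraic forest and $U$ a class of $\T$. Then $U$ has a vertex $c$, called a \emph{centre}, with the following property. If $D$ is a lean subalgebra contained in one side of $U$, then all elements of $D$ have the same distance from $c$.
\end{lemma}
\begin{proof}
As a congruence class, $U$ is a subuniverse of $E$. Hence its sides are subuniverses of $\A$. Walks and neighbours in this proof are taken in $U$. Applying an operation to walks of equal length that start on the same side gives another walk.

\emph{Taylor kind.} Let $F$ be a minimal absorbing subuniverse of $U$, with respect to a term $t$. By transitivity $F$ is lean, and so are its images $F^-$ and $F^+$.

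We check that $F$ is connected. For $e,e'\in F$ choose a sequence $e=e_0,\dots,e_k=e'$ in $U$ in which consecutive edges share their tail or their head. For each argument position of $t$, the sequence
\[t(e',\dots,e',e_j,e,\dots,e),\qquad j=0,\dots,k,\]
with $e_j$ in that position has the same property, and it lies in $F$. Together these sequences lead from $e$ to $e'$.

By Theorem~\ref{thm:absorption} we have $F=F^-\times F^+$. Since $U$ has no cycle of length four, one of the factors is a singleton $\{c\}$. It absorbs its side of $U$ with respect to $t$.

Let $W_r$ be the set of ends of walks of length $r$ from $c$. It is a subuniverse, and by induction on $r$ it absorbs its side with respect to $t$. Indeed, if all but one of the arguments of $t$ lie in $W_{r+1}$, then we can choose neighbours of the arguments such that all but one lie in $W_r$. Now let $r$ be the least distance from $c$ to an element of $D$. Then $D\cap W_r$ absorbs $D$. Hence $D\subseteq W_r$, and all elements of $D$ have distance exactly $r$.

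\emph{Commutative kind.} Say that a vertex $b$ \emph{points to} its neighbour $b'$ if $ab'=b'$ for all neighbours $a$ of $b$. By commutativity a vertex points to at most one neighbour.

On every edge, one end points to the other. Otherwise there are adjacent vertices $b,b'$, with respective neighbours $a,a'$, such that $ab'\neq b'$ and $ba'\neq b$. Then $b,\ ab',\ ba',\ b'$ is a cycle of length four.

Choose for each edge one end that points to the other. Different edges yield different vertices. Since $U$ is a tree, exactly one vertex $c$ is never chosen. All neighbours of $c$ point to $c$. Consequently
\begin{equation}\label{eq:two}
cv=c\quad\text{whenever there is a walk of length two from $v$ to $c$.}
\end{equation}

Let $r$ be the largest distance from $c$ to an element of $D$, and let $J$ consist of the elements of $D$ at a smaller distance. Suppose that $u\in J$, and let $v\in D$. Distances from $c$ within one side have the same parity. So there are walks to $c$ of length $r-2$ from $u$ and of length $r$ from $v$. Multiply the first walk by the first $r-2$ steps of the second. By~\eqref{eq:two} this gives a walk of length $r-2$ from $uv$ to $c$. Hence $uv\in J$. If $J$ were nonempty, it would therefore be a proper ideal of $D$. So $J$ is empty.
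\end{proof}

\section{Splitting Bundles}\label{sec:split}

The goal of this section is to show that a bundle without pinned vertices splits into at least two parts that no lift connects. The induction needs an auxiliary property.

\begin{definition}
An algebraic forest has \emph{no return} if the following holds for every bundle in it. Whenever $x_0,\dots,x_m$ is a walk with $m\geq1$, $D_{x_0}=\{o\}$, and $x_1,\dots,x_m$ loose, then $o\notin D_{x_m}$.
\end{definition}

\begin{lemma}\label{lem:oneValue}
Suppose that $(\T,\A)$ has no return. Consider a bundle over a connected digraph in which every edge has a loose end, and let $D_z=\{o\}$ for some vertex $z$. Then $D_x=\{o\}$ for all pinned $x$, and $o\notin D_x$ for all loose $x$.
\end{lemma}
\begin{proof}
Take a walk from $z$ to $x$ and cut it at its pinned vertices. By induction on the number of pieces, it suffices to treat a walk $z=x_0,\dots,x_m=x$ with $m\geq1$ in which $x_1,\dots,x_{m-1}$ are loose. If $x$ is loose, the claim is the no return property.

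Suppose that $D_x=\{o'\}$. Then $m\geq2$, so there are distinct $a,a'\in D_{x_1}$. Both are neighbours of $o$. Lift the walk $x_1,\dots,x_m$ starting from $a$ and from $a'$. Both lifts end in $o'$, and by the no return property they avoid $o$ before their last vertex. If $o'\neq o$, we get a walk from $a$ to $a'$ that avoids $o$. This is impossible in a forest.
\end{proof}

The next lemma carries information from the fold back to the forest.

\begin{lemma}\label{lem:retract}
Let $(\T,\A)$ be an algebraic forest such that $(\partial\T,\partial\A)$ has no return. Consider a bundle in $(\T,\A)$ over a connected digraph $\I$ in which all passing vertices are loose and some class is pinned. Call an edge of $\I$ \emph{inner} if its class is pinned, and \emph{outer} otherwise. Then there is a map $q\colon\bigcup_xD_x\to T$ with the following properties.
\begin{enumerate}
\item $q(a)=q(b)$ for every edge $e$ of $\I$ and all $(a,b)\in R_e$.
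\item There is a vertex $y$ such that $q$ is the identity on $D_y$.
\item If $D_x$ contains a fixed point of $q$, then a possibly empty walk of outer edges leads from $x$ to a vertex $y$ such that $q$ is the identity on $D_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be a pinned class, say $D_C=\{U\}$. The digraph $\partial\I$ is connected, and by~\eqref{eq:passing} each of its edges has a loose end. Lemma~\ref{lem:oneValue}, applied to the folded bundle, gives
\[R_e\subseteq U\ \text{ for all inner $e$},\qquad R_e\cap U=\emptyset\ \text{ for all outer $e$}.\]
Lifting walks to an inner edge shows that all sets $D_x$ lie in the component of $\T$ that contains $U$. For a vertex $a$ of this component, let $p(a)$ be the nearest vertex of the subtree $U$. The two ends of an edge outside $U$ have the same image under $p$. Hence, for outer $e$,
\begin{equation}\label{eq:outer}
p(a)=p(b)\ \text{ for all }(a,b)\in R_e,\qquad\text{and so}\qquad p(D_{e^-})=p(D_{e^+}).
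\end{equation}

Root $U$ at a centre from Lemma~\ref{lem:centre}, and call the distance from the root \emph{depth}. For every vertex $x$ of $\I$ choose an end $\hat x$ of an inner edge that is joined to $x$ by a walk of outer edges. This is possible because $\I$ is connected. The set $D_{\hat x}$ lies in one side of $U$, and~\eqref{eq:outer} gives
\[p(D_x)=p(D_{\hat x})=D_{\hat x}.\]
By Lemma~\ref{lem:centre} all elements of this set have the same depth $d(x)$. Let $r$ be the minimum of all $d(x)$. Define $q(a)$ to be the vertex of depth $r$ on the path from $p(a)$ to the root.

For outer edges, (1) follows from~\eqref{eq:outer}. If $e$ is inner and $(a,b)\in R_e$, then one of $a,b$ is the parent of the other in $U$, and both have depth at least $r$. So again $q(a)=q(b)$.

Whenever $d(x)=r$, the map $q$ is the identity on $D_{\hat x}$. This proves (2). It also proves (3), because a fixed point of $q$ is a vertex of $U$ of depth $r$.
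\end{proof}

\begin{lemma}\label{lem:noReturn}
Every algebraic forest $(\T,\A)$ has no return.
\end{lemma}
\begin{proof}
We use induction on the number of vertices of $\T$. Consider a bundle and a walk $x_0,\dots,x_m$ with $m\geq1$, $D_{x_0}=\{o\}$, and $x_1,\dots,x_m$ loose. Then $\T$ has an edge, and by induction $(\partial\T,\partial\A)$ has no return. By making copies of repeated vertices and edges, we may assume that the underlying digraph is the oriented path $x_0,\dots,x_m$.

The vertex $x_0$ is not passing, so all passing vertices are loose. The class $C$ of the first edge is pinned, because $D_C$ is an image of $D_{x_0}$. Let $q$ be the map from Lemma~\ref{lem:retract}.

By (1) and subdirectness, $q(D_{x_i})=\{q(o)\}$ for all $i$. So $q$ can be the identity on $D_{x_i}$ only for $i=0$. By (2) we get $q(o)=o$. If $o\in D_{x_m}$, then by (3) a walk of outer edges leads from $x_m$ to $x_0$. But the only edge at $x_0$ is inner. Hence $o\notin D_{x_m}$.
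\end{proof}

\begin{theorem}\label{thm:split}
Consider a bundle in an algebraic forest $(\T,\A)$ over a connected digraph $\I$ all of whose vertices are loose. Then there are an algebra $Q$ with at least two elements and surjective homomorphisms $q_x\colon D_x\to Q$ such that
\begin{equation}\label{eq:compatible}
q_{e^-}(a)=q_{e^+}(b)\qquad\text{for every edge $e$ of $\I$ and all }(a,b)\in R_e.
\end{equation}
\end{theorem}
\begin{proof}
We again use induction on the number of vertices of $\T$. If $\I$ has no edge, it consists of one vertex $x$, and we take $Q=D_x$. So assume that $\I$ has an edge.

Suppose first that all classes of $\I$ are loose. By induction the folded bundle has an algebra $Q$ and homomorphisms $q_C\colon D_C\to Q$ as in the statement. For $a\in D_x$ put
\[q_x(a)=\begin{cases}
q_{\out(x)}(\out(a))&\text{if $x$ has an outgoing edge,}\\
q_{\inn(x)}(\inn(a))&\text{if $x$ has an incoming edge.}
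\end{cases}\]
If $x$ is passing, the two values agree, because $(\inn(a),\out(a))\in R_x$. Each $q_x$ is a composition of surjective homomorphisms. For $(a,b)\in R_e$ we have $\out(e^-)=\inn(e^+)$ and $\out(a)=\inn(b)$, which gives~\eqref{eq:compatible}.

Now suppose that some class is pinned. By Lemma~\ref{lem:noReturn} we can apply Lemma~\ref{lem:retract}. It provides a map $q$ and a vertex $y$ such that $q$ is the identity on $D_y$. Put $Q=D_y$, and let $q_x$ be the restriction of $q$ to $D_x$. Then $|Q|\geq2$ and~\eqref{eq:compatible} holds. For a vertex $x$, fix a walk from $x$ to $y$. The pairs of ends of its lifts form a subdirect subuniverse of $D_x\times D_y$. Each such pair $(a,b)$ satisfies $q(a)=q(b)=b$. So this subuniverse is the graph of $q_x$, and $q_x$ is a homomorphism onto $Q$.
\end{proof}

\section{From Bundles to Datalog}\label{sec:datalog}

We apply Theorem~\ref{thm:split} to a bundle over a power of the template.

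\begin{lemma}\label{lem:noAffine}
Let $\B$ be a decorated forest, and let $\A$ be the algebra of all its idempotent polymorphisms. If $\A$ is Taylor, then no subalgebra of $\A$ has a homomorphism onto an affine algebra with at least two elements.
\end{lemma}
\begin{proof}
Let $\T=(B;E)$, and regard $(\T,\A)$ as an algebraic forest of the Taylor kind. Suppose that $\pi\colon D\to M$ is such a homomorphism. After shrinking $D$ we may assume that
\begin{equation}\label{eq:minimal}
\text{no proper subuniverse of $D$ is mapped onto $M$ by $\pi$.}
\end{equation}
Since $M$ is affine, the relation
\[\rho=\{(a_1,a_2,a_3,a_4)\in D^4\mid \pi(a_1)-\pi(a_2)=\pi(a_3)-\pi(a_4)\}\]
is a subuniverse of $\A^4$. We will construct an idempotent polymorphism that does not preserve it.

\emph{Step 1: a bundle.} Let $n=|\rho|$. Write the tuples of $\rho$ as the columns of a matrix, and call its rows $x_1,\dots,x_4\in B^n$. The $n$-ary idempotent polymorphisms of $\B$ form a subalgebra of $\A^{B^n}$. Each of them maps $(x_1,\dots,x_4)$ into $\rho$. The homomorphism
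\[\varphi(s)=\bigl(\pi(s(x_1)),\pi(s(x_2)),\pi(s(x_3))\bigr)\]
maps this subalgebra onto $M^3$, as one sees from the projections. Let $S$ be a minimal subuniverse of it with $\varphi(S)=M^3$. By Lemma~\ref{lem:affine} every absorbing subuniverse of $S$ is mapped onto $M^3$. Hence $S$ is lean. Therefore
\[D_x=\{s(x)\mid s\in S\},\qquad R_{(x,y)}=\{(s(x),s(y))\mid s\in S\}\]
defines a bundle over the digraph $\T^n$.

\emph{Step 2: the rows are independent.} Fix $j\in\{2,3,4\}$ and let $P=\{(s(x_1),s(x_j))\mid s\in S\}$. We claim that $P=D\times D$. The image of $P$ under $\pi\times\pi$ is $M\times M$. For $j=4$ this uses the equation defining $\rho$. So for each $m\in M$ the subuniverse
\[\{b\in D\mid (a,b)\in P\text{ for some }a\in\pi^{-1}(m)\}\]
is mapped onto $M$, and by~\eqref{eq:minimal} it equals $D$. This says that for each $b\in D$ the subuniverse $\{a\mid(a,b)\in P\}$ is mapped onto $M$. By~\eqref{eq:minimal} it equals $D$ as well, which proves the claim.

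\emph{Step 3: the rows are separated.} In particular $x_1$ is loose. Let $N$ be its component in the subgraph of $\T^n$ induced by the loose vertices. Apply Theorem~\ref{thm:split} to the restriction of the bundle to $N$. For fixed $s\in S$, the value $q_x(s(x))$ is the same for all $x\in N$, by~\eqref{eq:compatible}. If $x_j\in N$ for some $j\in\{2,3,4\}$, then Step~2 gives $q_{x_1}(a)=q_{x_j}(b)$ for all $a,b\in D$. Then $q_{x_1}$ is constant, a contradiction. So $x_2,x_3,x_4\notin N$.

\emph{Step 4: recombination.} Choose $m\in M\setminus\{0\}$ and $s,s'\in S$ with $\varphi(s)=(0,0,0)$ and $\varphi(s')=(m,0,0)$. Then also $\pi(s(x_4))=0$. Define $g\colon B^n\to B$ by
\[g(x)=\begin{cases}s'(x)&\text{if }x\in N,\\ s(x)&\text{otherwise.}\end{cases}\]
A vertex outside $N$ with a neighbour in $N$ is pinned, so $s$ and $s'$ agree on it. Hence, for each edge of $\T^n$, the map $g$ agrees with $s$ on both ends or with $s'$ on both ends. Every tuple in a relation of $\B^n$ is a vertex or an edge of $\T^n$. So $g$ is a polymorphism of $\B$. It is idempotent because $s$ and $s'$ are. But $\pi$ maps $(g(x_1),\dots,g(x_4))$ to $(m,0,0,0)$. Thus the operation $g$ of $\A$ does not preserve $\rho$, a contradiction.
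\end{proof}

\section{From Bundles to Arc Consistency}\label{sec:ac}

This time the bundle lives on an instance of the CSP.

\begin{lemma}\label{lem:AC}
If a decorated forest $\B$ has an idempotent commutative binary polymorphism, then arc consistency solves $\Csp(\B)$.
\end{lemma}
\begin{proof}
The polymorphism turns $(B;E)$ into an algebraic forest of the commutative kind. Let $\I$ be an instance with an arc consistent family. The subuniverses generated by the sets of this family form an arc consistent family again. Among all arc consistent families of subuniverses, choose $(D_x)_{x\in I}$ with $\sum_x|D_x|$ minimal. View $\I$ as a digraph with one edge $e$ for each binary constraint $(x,y)\in R^{\I}$, and put $R_e=R^{\B}\cap(D_x\times D_y)$.

We first show that all $D_x$ are lean. Two ideals of $D_x$ intersect, since they both contain their product. So $D_x$ has a least ideal $J_x$, which is a subuniverse. Let $e$ be an edge from $x$ to $y$. Since $R_e$ is a subdirect subuniverse, the set
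\[\{b\in D_y\mid(a,b)\in R_e\text{ for some }a\in J_x\}\]
is an ideal of $D_y$, and hence contains $J_y$. The same holds with $x$ and $y$ exchanged. So $(J_x)_{x\in I}$ is arc consistent, and minimality gives $J_x=D_x$. Thus the sets $D_x$ and $R_e$ form a bundle.

Suppose that some vertex is loose. Let $N$ be a component of the subgraph induced by the loose vertices, and apply Theorem~\ref{thm:split} to $N$. Fix $u\in Q$ and replace $D_x$ by $q_x^{-1}(u)$ for all $x\in N$. These sets are nonempty proper subuniverses. On edges inside $N$ the new family is arc consistent by~\eqref{eq:compatible}. If an edge $e$ has exactly one end in $N$, its other end is pinned. Then $R_e=D_{e^-}\times D_{e^+}$, so arc consistency holds there too. This contradicts minimality.

Hence all $D_x$ are singletons, and their elements define a homomorphism $\I\to\B$.
\end{proof}

\section{Proof of the Main Result}

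\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). Lemma~\ref{lem:noAffine}, applied to the core of $\B$, and Theorem~\ref{thm:known}(3) give (4). Theorem~\ref{thm:known}(2) shows that (4), (5), and (6) are equivalent and imply (3). Theorem~\ref{thm:known}(1) gives $(3)\Rightarrow(1)\Leftrightarrow(2)$ and the last sentence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainAC}]
If (1) holds, the core of $\B$ has an idempotent commutative binary polymorphism. By Lemma~\ref{lem:AC} and Theorem~\ref{thm:knownAC} the core has tree duality. So does $\B$, which has the same CSP. Items (2)--(5) are equivalent by Theorem~\ref{thm:knownAC}, and (5) implies (1).
\end{proof}

The proofs do not use~\cite{Bulatov,Zhuk}, so they also give a new proof of the complexity dichotomy for oriented trees.

For arbitrary structures it is NP-complete to decide solvability by Datalog, and NP-hard to decide tree duality~\cite{CL}. For forests both questions are easy.

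\begin{corollary}
Given a decorated forest $\B$, one can decide in polynomial time whether it satisfies the conditions of Theorem~\ref{thm:main}, and whether it satisfies those of Theorem~\ref{thm:mainAC}.
\end{corollary}
\begin{proof}
Whether a decorated forest has a homomorphism to a given structure can be decided by dynamic programming. So we can compute the core of $\B$ by deleting one vertex at a time, as long as the structure maps to what remains. Let $\C$ be the core expanded by all singleton relations. It is a decorated forest. We have to decide, for $k\in\{2,3\}$, whether $\C$ has a $k$-ary quasi WNU polymorphism.

We use the standard self-reduction, see~\cite{CL}. Let $\I$ be the indicator structure obtained from $\C^k$ by identifying tuples as the quasi WNU identities prescribe. Its homomorphisms to $\C$ are the required polymorphisms. Go through the elements of $\I$, and add for each a singleton constraint such that the instance is accepted by arc consistency if $k=2$, and by singleton arc consistency if $k=3$. Both tests take time polynomial in the instance and the template.

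If this succeeds for all elements, we have found a homomorphism. Conversely, if a homomorphism exists, then by our two theorems the respective test solves $\Csp(\C)$. In that case the procedure cannot get stuck.
\end{proof}

\section{Examples}

\begin{example}
Consider the oriented path $0\to1\to2\to3\leftarrow4\to5\to6\to7$, which is called $\mathbb P_{313}$ in~\cite{MS}. The edges $(2,3)$, $(4,3)$, and $(4,5)$ form one class, and each of the other four edges forms a class of its own. The passing vertices are $1,2,5,6$. So the fold is the directed path with five vertices. Each further fold shortens this path by one edge.
\end{example}

\begin{example}
Let $\T$ be the star with an edge from $o$ to each element of $\mathbb Z_3$. Put $ab=2a+2b$ for $a,b\in\mathbb Z_3$, and let every product involving $o$ be $o$. This is an idempotent commutative polymorphism, and the leaves form an affine subalgebra. So a Taylor algebra that preserves a tree may have affine subalgebras. Lemma~\ref{lem:noAffine} needs the algebra of \emph{all} idempotent polymorphisms, and its proof uses this in Step~4.
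\end{example}

\begin{example}
The operation $2a+2b$ on $\mathbb Z_3$ is also a polymorphism of the directed cycle of length three. This cycle does not have tree duality, since every oriented tree maps to it and a loop does not. So Theorem~\ref{thm:mainAC} already fails for a digraph with a single cycle. Theorem~\ref{thm:main} fails for general digraphs by~\cite{Atserias}.
\end{example}

\section{Conclusions}

The CSPs of oriented trees fall into three groups. With a binary quasi WNU polymorphism, arc consistency solves the problem. With a ternary but no binary one, singleton arc consistency solves it and arc consistency does not. All remaining trees have NP-complete CSPs. The group of a given tree can be found in polynomial time.

Our decorations may distinguish edges, but the full edge relation must be a relation of the structure. It is this relation that provides the common unfoldings in Lemma~\ref{lem:foldAlgebra}. We do not know whether it can be dropped.

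\begin{question}
Let $\B=(B;E_1,\dots,E_k)$, where $E_1,\dots,E_k$ partition the edge set of an oriented tree. If $\B$ does not pp-construct $\K_3$, does Datalog solve $\Csp(\B)$?
\end{question}

\end{document}
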